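\documentclass[prb,twocolumn,amsmath,amssymb,a4paper]{revtex4}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{bm}

\newcommand{\vn}{\mathbf{n}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vxi}{\bm{\xi}}
\newcommand{\cE}{{\cal E}}
\newcommand{\hK}{\widehat K}

\begin{document}

\title{Rotational dynamics of a linear molecule in He clusters of any
size: exact relations between line positions, intensities, and structure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The rotational spectrum of a linear molecule solvated by $N$ helium
atoms, such as CO@He$_N$, is studied without approximating the
many-body problem. A rotational constant $B_*$ is defined by an
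integral of the ground-state torque autocorrelation whose convergence
is uniform in $N$. We prove that a line at $2B_{\rm eff}$ with
spectral weight $A\ge 3/4$ obeys
$|\sqrt{B_{\rm eff}}-\sqrt{B_*}|\le\sqrt{B(1-A)/A}$, where $B$ is the
gas-phase constant. No energy gap is assumed, and the result extends
to broadened lines and to the nanodroplet limit. We also obtain a
necessary and sufficient condition for the transfer of all the
intensity to the $a$-type line, a lower bound on $B_*$ from the He
density alone, and an optimal two-fluid bound on the whole spectrum.
For any line with $B_{\rm eff}\ge B/2$, the solvent carries at least
a fraction $1-B_{\rm eff}/B$ of the angular momentum.
\end{abstract}

\maketitle

\section{Introduction}

The rotation of carbon monoxide in helium has been observed from the
binary complex up to droplets of thousands of atoms. Small clusters
show two $R(0)$ lines. The lower ($a$-type) line is the weaker one for
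$N=1$, but it gains intensity as atoms are added, and the upper
($b$-type) line fades before the first solvation shell is
full.\cite{Tang} The $a$-type frequency has a minimum at $N=3$ and
rises afterwards.\cite{Surin,Raston10} In droplets one finds a single
broadened line, from whose isotope dependence a rotational constant of
$0.63B$ was inferred, $B$ being the gas-phase value.\cite{Haeften}

Cazzato, Paolini, Moroni, and Baroni\cite{Cazzato} reproduced the two
series of lines by Reptation Quantum Monte Carlo (RQMC).\cite{RQMC}
They related the loss of the $b$-type line to a weaker clustering of
the atoms on one side of the molecular axis, and they extrapolated
their results for $N\le30$ to a droplet constant of $0.78B$. Later
simulations reached other molecules and larger
sizes.\cite{Paolini,Skrbic,Haeften} In such calculations the lines are
extracted from an imaginary-time correlation function, and their
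connection with the structure is inferred from trends. Theories which
make this connection explicit are approximate. They include
two-fluid\cite{Kwon,Paesani,Zeng} and hydrodynamic\cite{Callegari}
models, a prescription for combining $a$- and $b$-type lines into one
effective inertia,\cite{Raston12} correlated basis function
theory,\cite{Zillich} and the angulon model.\cite{Schmidt,Lemeshko}
To our knowledge, none of them comes with a bound on its error with
respect to the exact spectrum. A bound of the usual perturbative kind
would require the line to be separated from the other levels, which is
not the case in a large droplet.

The aim of this paper is to derive relations between the position, the
intensity, and the structural origin of the lines that hold for the
full Hamiltonian and for every $N$. In Sec.~\ref{sec:theory} we
introduce the ground-state quantity on which they rest. The relations
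are stated, proved, and applied to CO in Sec.~\ref{sec:results}, and
Sec.~\ref{sec:conclusions} summarizes their scope and limits.

\section{Theory, estimators, and technical details}
\label{sec:theory}

Let $\vn$ be the unit vector along the axis of a rigid linear molecule
of mass $M_0$, and $\vr_i$ the positions of $N$ atoms of mass $m$
relative to its center of mass. At zero total momentum, with $\hbar=1$,
\begin{equation}
 \widehat H=B\widehat{\mathbf L}^2-\frac1{2m}\sum_i\nabla_i^2
 -\frac1{2M_0}\Bigl(\sum_i\nabla_i\Bigr)^2+V .
\end{equation}
Here $\widehat{\mathbf L}=-i\widehat{\mathbf R}$ and
$\widehat{\mathbf R}=\vn\times\nabla_{\vn}$, where $\nabla_{\vn}$ is
the gradient on the unit sphere. The potential $V$ is invariant under
overall rotations and under permutations of the atoms. It need not be
pairwise additive. We take it to be smooth, and bounded together with
its first two derivatives in $\vn$. Repulsive cores may be cut off at
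any height, since no constant below depends on the cutoff. We assume
that the cluster is bound. Its ground state $\Psi_0$, of energy $E_0$,
is then unique, positive, and invariant under rotations and
permutations.

Averages over $\Psi_0^2$ are denoted by $\langle\cdots\rangle$. We
write $(X,Y)$ for the average of the product of $X$ and $Y$ contracted
over all their indices, and $\|X\|^2=(X,X)$. Excitation energies, in
units of $2B$, form the spectrum of
$\hK=\Psi_0^{-1}(\widehat H-E_0)\Psi_0/2B$. Integration by parts gives
the standard ground-state representation
\begin{equation}
 \cE(F,F')\equiv(F,\hK F')=(dF,dF'),
\end{equation}
where $d$ is the gradient in all coordinates, scaled so that
\begin{equation}
 |dF|^2=\frac{|\nabla_{\vn}F|^2}{2}
 +\frac{\sum_i|\nabla_iF|^2}{4Bm}
 +\frac{|\sum_i\nabla_iF|^2}{4BM_0}.
\end{equation}
We set $\cE(F)=\cE(F,F)$. All trial functions have finite $\|F\|$ and
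$\cE(F)$, a property preserved under multiplication by smooth
functions of $\vn$.

The dipole spectrum is the probability measure $\mu$ defined by the
imaginary-time correlation function,
\begin{equation}
 \langle\vn(\tau)\cdot\vn(0)\rangle=(\vn,e^{-2B\tau\hK}\vn)
 =\int e^{-2B\tau x}d\mu(x).
\end{equation}
A line of energy $2B_{\rm eff}$ and spectral weight $A$ is a point
mass $A$ at $x=B_{\rm eff}/B$. With $\vxi=\nabla_{\vn}\ln\Psi_0$ one
has $\hK\vn=\vn-\vxi$ and $\vxi\cdot\vn=0$. This gives the $f$-sum
rule and the variance of the spectrum:
\begin{equation}
 \int x\,d\mu=1,\qquad
 \int(x-1)^2d\mu=\|\vxi\|^2\equiv\Lambda ,
 \label{eq:moments}
\end{equation}
where $\Lambda$ is the ground-state value of $\widehat{\mathbf L}^2$.

Our main tool is the splitting of a vector function of the
configuration into parts along and across the molecular axis,
$\vf=p\,\vn+\vw$ with $\vw\cdot\vn=0$. We call such a $\vw$
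{\sl transverse}. From
$dn_\alpha\cdot dn_\beta=(\delta_{\alpha\beta}-n_\alpha n_\beta)/2$
we have, at every configuration,
\begin{equation}
 \vn\cdot d\vn=0,\quad |d\vn|^2=1,\quad
 |\vw\cdot d\vn|^2=\tfrac12|\vw|^2 ,
 \label{eq:geom}
\end{equation}
where $\vw\cdot d\vn=\sum_\alpha w_\alpha dn_\alpha$. Let
$D\vw=d\vw-\vn(\vn\cdot d\vw)$. Since $\vn\cdot d\vw=-\vw\cdot d\vn$,
the axial and transverse parts of $d\vf$ are
\begin{equation}
 \nu_{\vf}=dp-\vw\cdot d\vn,\qquad
 \Theta_{\vf}=D\vw+p\,d\vn ,
 \label{eq:split}
\end{equation}
and
\begin{equation}
 \cE(\vf,\vf')=(\nu_{\vf},\nu_{\vf'})+(\Theta_{\vf},\Theta_{\vf'}).
 \label{eq:form}
\end{equation}
In particular, $\cE(\vf,\vn)=(\Theta_{\vf},d\vn)$, and
\begin{equation}
 \cE(\vw)=\tfrac12\|\vw\|^2+\|D\vw\|^2 .
 \label{eq:gap}
\end{equation}
The restriction of $\cE$ to transverse functions thus defines an
operator $\hK_\perp=\frac12+D^\dagger D\ge\frac12$. This gap is
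geometric, and it persists however soft the modes of the solvent
become.

We now define $B_*=\gamma B$, where $\gamma$ is the least energy of a
vector function whose axial part equals one at every configuration:
\begin{equation}
 \gamma=\min_{\vw\perp\vn}\cE(\vn+\vw)
 =1-(\vxi,\hK_\perp^{-1}\vxi).
 \label{eq:gamma}
\end{equation}
The second expression follows from $\cE(\vn)=1$ and
$\cE(\vn,\vw)=-(\vxi,\vw)$. It is a second-order Coriolis correction,
of the same type as the cranking formula of Inglis.\cite{Inglis} The
molecule-fixed frame which underlies it is also used in angulon
theory.\cite{Schmidt} Here no expansion in the Coriolis coupling will
be made.

The minimizer is $\vf_*=\vn+\vg$, with $\vg=\hK_\perp^{-1}\vxi$.
Stationarity gives $\cE(\vf_*,\vg)=0$, so that
$\gamma=(\Theta_{\vf_*},d\vn)\le\|\Theta_{\vf_*}\|$. By
Eqs.~(\ref{eq:geom})--(\ref{eq:form}) we also have
$\gamma=\frac12\|\vg\|^2+\|\Theta_{\vf_*}\|^2$. Hence
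\begin{equation}
 \|\vg\|^2\le2\gamma(1-\gamma)\le\tfrac12 .
 \label{eq:gnorm}
\end{equation}

Although $\vxi$ contains the unknown $\Psi_0$, $B_*$ can be expressed
through the torque on the molecule, $\vt=-\widehat{\mathbf R}V$.
Applying $\widehat{\mathbf R}$ to the Schr\"odinger equation gives
$(\widehat H-E_0)\widehat{\mathbf R}\Psi_0=\vt\Psi_0$. Both
$\vn\times\vxi$ and $\vt$ are transverse, and therefore
\begin{equation}
 \hK_\perp(\vn\times\vxi)=\vt/2B .
 \label{eq:torque}
\end{equation}
Moreover $D(\vn\times\vw)=\vn\times D\vw$, so the isometry
$\vw\mapsto\vn\times\vw$ commutes with $\hK_\perp$. It follows that
$1-\gamma=(\vt,\hK_\perp^{-3}\vt)/4B^2$. Writing
$\hK_\perp^{-3}=4B^3\int_0^\infty\tau^2e^{-2B\tau\hK_\perp}d\tau$, we
arrive at
\begin{equation}
 B_*=B-B^2\int_0^\infty\tau^2e^{-B\tau}\,{\cal C}_{\vt}(\tau)\,d\tau ,
 \label{eq:Bstar}
\end{equation}
with
\begin{equation}
 {\cal C}_{\vt}(\tau)=(\vt,e^{-2B\tau D^\dagger D}\vt)
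 =\bigl\langle\vt(0)\cdot\Pi_\tau^{-1}\vt(\tau)\bigr\rangle .
 \label{eq:Ct}
\end{equation}
The last average is over ground-state paths in imaginary time, such as
the central part of a long reptile. The operator $\Pi_\tau$ is
parallel transport along the path of $\vn$ on the sphere, that is, the
limit of the product of the smallest rotations taking $\vn$ from one
time slice to the next. This is the usual stochastic representation of
the semigroup of a connection Laplacian.\cite{Hsu} It provides an
estimator, and it is not needed in the proofs below.

By the spectral theorem, ${\cal C}_{\vt}$ is a positive mixture of
non-increasing exponentials. Cutting the integral in
Eq.~(\ref{eq:Bstar}) at $\tau_0$ therefore changes $B-B_*$ by a
fraction of at most $e^{-B\tau_0}(1+B\tau_0+B^2\tau_0^2/2)$. For CO
($B=2.77$~K) this is about 1\% at $\tau_0=3~{\rm K}^{-1}$, whatever
the cluster size.

\section{Results and discussion}
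\label{sec:results}

We begin with the relation between $B_*$ and the structure. Let
$W=\langle\nabla_{\vn}^2V\rangle$. If the molecule interacts with each
atom through $v=\sum_lv_l(r)P_l(\cos\theta)$, this quantity depends
only on the He density $\rho_N$ in the molecular frame:
\begin{equation}
 W=-\sum_l l(l+1)\int\rho_N(\vr)\,v_l(r)P_l(\cos\theta)\,d^3r .
\end{equation}
{\sl For every $N$,}
\begin{equation}
 1\le\frac{B}{B_*}\le1+2\Lambda\le\frac12+\sqrt{\frac14+\frac WB}.
 \label{eq:structure}
\end{equation}
The first inequality is clear from Eq.~(\ref{eq:gamma}). The second
follows from
$(1-\gamma)^2=(\vxi,\vg)^2\le2\Lambda\gamma(1-\gamma)$, where
Eq.~(\ref{eq:gnorm}) was used. The third is an argument of Bochner
type.\cite{BGL} Equation~(\ref{eq:torque}) and an integration by parts
give $\cE(\vxi)=-(\vxi,\nabla_{\vn}V)/2B=W/4B$. On the other hand,
$(D\vxi,d\vn)=\cE(\vxi,\vn)=-\Lambda$ implies $\|D\vxi\|\ge\Lambda$.
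Equation~(\ref{eq:gap}) then yields $W/4B\ge\Lambda/2+\Lambda^2$, which
is the claim.

Since the anisotropy of $v$ decays as $r^{-6}$, $W$ is bounded in $N$
provided the He density is. The inertia $1/2B_*$ then stays bounded,
whereas the classical inertia of the droplet grows as $N^{5/3}$.

We next show that $B_*$ locates the spectrum. For $x>0$, let
$A_\le$ and $A_\ge$ be the total weights in $[0,x]$ and in
$[x,\infty)$. {\sl For every $N$ and every $x>0$,}
\begin{align}
 \sqrt\gamma&\le\sqrt{xA_\le}+\sqrt{1-A_\le},
 \label{eq:up}\\
 \sqrt\gamma&\ge\sqrt x\,\Bigl[\sqrt{A_\ge}
   -\sqrt{2\gamma(1-\gamma)(1-A_\ge)}\Bigr].
 \label{eq:down}
\end{align}
To prove the first bound, take any $\vh=p\,\vn+\vw$ and use its
transverse part in Eq.~(\ref{eq:gamma}). By Eq.~(\ref{eq:split}),
\begin{equation}
 \gamma\le\cE(\vn+\vw)
 =\tfrac12\|\vw\|^2+\|\Theta_{\vh}+(1-p)\,d\vn\|^2 .
 \label{eq:trial}
\end{equation}
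We have $\|\Theta_{\vh}\|^2\le\cE(\vh)$ and
$\frac12\|\vw\|^2+\|1-p\|^2\le\|\vn-\vh\|^2$. The triangle inequality
therefore gives
\begin{equation}
 \sqrt\gamma\le\sqrt{\cE(\vh)}+\|\vn-\vh\| .
 \label{eq:key}
\end{equation}
Choose for $\vh$ the projection of $\vn$ on the spectral subspace
$\hK\le x$. Then $\cE(\vh)\le xA_\le$ and $\|\vn-\vh\|^2=1-A_\le$,
which proves Eq.~(\ref{eq:up}).

For the second bound, let $\vy$ be the projection of $\vn$ on the
subspace $\hK\ge x$, so that $\|\vy\|^2=(\vn,\vy)=A_\ge$. Its
transverse part satisfies
$\|\vy_\perp\|^2=A_\ge-\langle(\vn\cdot\vy)^2\rangle
\le A_\ge(1-A_\ge)$. The Schwarz inequality for $\cE$ gives
\begin{equation}
 A_\ge+(\vg,\vy_\perp)=\cE(\vf_*,\hK^{-1}\vy)
 \le\sqrt{\gamma A_\ge/x}.
\end{equation}
Bounding $|(\vg,\vy_\perp)|$ by means of Eq.~(\ref{eq:gnorm}), we
obtain Eq.~(\ref{eq:down}).

These bounds contain our central result. {\sl If an interval
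$[x_-,x_+]$ carries a weight $A\ge3/4$, and $\eta=(1-A)/A$, then}
\begin{equation}
 \sqrt{x_-}-\sqrt\eta\;\le\;\sqrt{B_*/B}\;\le\;\sqrt{x_+}+\sqrt\eta .
 \label{eq:main}
\end{equation}
The right inequality is Eq.~(\ref{eq:up}) at $x_+$, with
$A\le A_\le\le1$. For the left one, Eq.~(\ref{eq:down}) gives
$\sqrt\gamma\ge\sqrt{x_-}\,[\sqrt A-\sqrt{(1-A)/2}\,]$, and
Eq.~(\ref{eq:moments}) gives $x_-\le1/A$. Hence
\begin{equation}
 \sqrt{x_-}-\sqrt\gamma\le\sqrt{1+\eta}-1+\sqrt{\eta/2}
 \le\frac\eta2+\sqrt{\frac\eta2},
\end{equation}
which does not exceed $\sqrt\eta$ for $\eta\le1/3$. For a sharp line,
$x_-=x_+=B_{\rm eff}/B$. The interval may equally contain a split
line or a resonance in a continuum, and any number of levels may lie
below it.

The same argument bounds the Laplace transform of the dipole
correlation, $G(z)=\int d\mu(x)/(x+z)$. {\sl For all $z>0$,}
\begin{equation}
 \frac1{\gamma+z[1+2\gamma(1-\gamma)]}\le G(z)
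 \le\frac{1-\gamma}{z}+\frac{\gamma}{z+1}.
 \label{eq:twofluid}
\end{equation}
The lower bound follows by inserting the best multiple of $\vf_*$ in
\begin{equation}
 G(z)=\max_{\vh}\bigl[2(\vh,\vn)-\cE(\vh)-z\|\vh\|^2\bigr].
 \label{eq:Gvar}
\end{equation}
For the upper bound, Eq.~(\ref{eq:key}) implies
$\gamma\le(1+1/z)[\cE(\vh)+z\|\vn-\vh\|^2]$. With
$\vh=z(\hK+z)^{-1}\vn$ the bracket equals $z[1-zG(z)]$, and the bound
follows on rearranging. The right side of Eq.~(\ref{eq:twofluid}) has a
two-fluid form: it describes a molecule which is frozen with
probability $1-\gamma$ and free with probability $\gamma$.

{\sl This upper bound is optimal for every $0<\gamma<1$ and every $z$,
and $B_*$ tends to the ordinary rotational constant for a rigid linear
complex.} Both facts can be seen at $N=1$. Let $m_r$ be the reduced
mass, $\hat\vr=\vr/r$, and $\beta(r)=1/(1+2Bm_rr^2)$. The optimizers in
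Eqs.~(\ref{eq:gamma}) and (\ref{eq:Gvar}) are unique, so they transform
as vectors. Such a function obeys
$|(\widehat{\mathbf R}+\widehat{\mathbf R}')\vf|^2=2|\vf|^2$, where
$\widehat{\mathbf R}'=\vr\times\nabla_{\vr}$ and all components are
summed. By the Schwarz inequality,
\begin{equation}
 |d\vf|^2\ge\tfrac12|\widehat{\mathbf R}\vf|^2
 +\frac{\beta}{2(1-\beta)}|\widehat{\mathbf R}'\vf|^2
 \ge\beta|\vf|^2 .
\end{equation}
Thus $\gamma\ge\langle\beta\rangle$ and
$G(z)\le\langle(z+\beta)^{-1}\rangle$.

Any positive, normalizable, invariant function whose logarithm has
bounded derivatives is the ground state of an admissible $V$, which
can be read off the Schr\"odinger equation. We may therefore let
$\Psi_0^2$ concentrate on $\vn=\hat\vr$ and on two radii $r_j$, with
probabilities $P_j$. Take
$\vh=\varphi(r)[\beta\vn+(1-\beta)\hat\vr]$, with $\varphi$ smooth,
compactly supported away from the origin, and constant near each $r_j$.
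On the limiting configurations $\vh=\varphi\,\vn$ and
$|d\vh|^2=\beta\varphi^2$. Write $\beta_j=\beta(r_j)$. The choices
$\varphi(r_j)=1$ in Eq.~(\ref{eq:key}) and
$\varphi(r_j)=1/(z+\beta_j)$ in Eq.~(\ref{eq:Gvar}) give the reverse
inequalities in the limit, so that
\begin{equation}
 \gamma\to\sum_jP_j\beta_j,\qquad
 G(z)\to\sum_j\frac{P_j}{z+\beta_j}.
\end{equation}
For $P_1=1$ the spectrum concentrates at $2B_*$, with
$1/2B_*=1/2B+m_rr_1^2$. For $r_1\to0$ and $r_2\to\infty$ we get
$\gamma\to P_1$, and the upper bound in Eq.~(\ref{eq:twofluid}) is
attained for all $z$ at once.

We can now return to a question raised by Cazzato {\sl et al.}: what
makes the $b$-type line disappear? Let the lowest dipole-active line
lie at $x_a$, with weight $A_a$, and let the rest of the spectrum lie at
or above $x_b>x_a$. {\sl Then $x_a\le\gamma$, and}
\begin{equation}
 \bigl(\sqrt\gamma-\sqrt{x_a}\bigr)^2\le1-A_a
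 \le\frac{1-x_a/\gamma}{1-x_a/x_b}.
 \label{eq:btype}
\end{equation}
Indeed, the limit $z\to0$ of the lower bound in
Eq.~(\ref{eq:twofluid}) reads
\begin{equation}
 \frac1\gamma\le\int\frac{d\mu}{x}
 \le\frac{A_a}{x_a}+\frac{1-A_a}{x_b}.
 \label{eq:harmonic}
\end{equation}
This gives $x_a\le\gamma$ and the right inequality. The left one
follows from Eq.~(\ref{eq:up}) at $x=x_a$.

As long as $\gamma$ stays away from zero and $x_a/x_b$ from one, the
weight outside the $a$-type line thus tends to zero {\sl if and only if
this line approaches $2B_*$}. When two lines exhaust the weight, as
found for small CO@He$_N$ clusters,\cite{Cazzato} $1-A_a$ is the
$b$-type intensity. For the binary complex, the measured
frequencies\cite{McKellar99} give $x_a\simeq0.15$ and $x_b\simeq1.04$,
and the intensity ratio of about seven quoted in
Ref.~\onlinecite{Cazzato} gives $A_a\simeq1/8$.
Equation~(\ref{eq:harmonic}) then yields $B_*\gtrsim0.6B$. Already for
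one atom, $2B_*$ is at least about four times the $a$-type energy, and
this mismatch requires a second spectral component.

In Refs.~\onlinecite{Cazzato} and \onlinecite{Paolini} the doubling was
correlated with the distribution of the dihedral angle between two
atoms about the molecular axis. That distribution cannot by itself
provide a general criterion. Take $N=6$ and
\begin{equation}
 \Psi_0^2\propto\prod_i\exp\Bigl[\vn\cdot\mathbf u_i
 -\sqrt{1+r_i^2/\sigma^2}\Bigr],
\end{equation}
where $\mathbf u_i=\vr_i/\sqrt{r_i^2+r_0^2}$ with a fixed length $r_0$.
The corresponding $V$ is admissible, although it contains three-body
terms. The dihedral distribution is exactly flat. Let
$\vU=\sum_i\mathbf u_i$ and $\sigma\to\infty$. Then $\cE(\vU)\to0$,
$\langle\cos\theta_i\rangle\to\kappa=\coth1-1$, and
$\langle\sin^2\theta_i\rangle\to2\kappa$, whence
\begin{equation}
 \frac{(\vn,\vU)^2}{\|\vU\|^2}\to\frac{6\kappa^2}{1+5\kappa^2}>0.39,
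 \qquad\Lambda\to3\kappa<0.94 .
\end{equation}
Splitting the spectrum at $x$ gives
$|(\vn,\vU)|\le\sqrt{A_\le}\,\|\vU\|+\sqrt{\cE(\vU)/x}$. Cantelli's
inequality and Eq.~(\ref{eq:moments}) give
$A_\le\le\Lambda/[\Lambda+(1-x)^2]$ for $x<1$. For large $\sigma$,
between 39\% and 54\% of the weight therefore lies at $x\le0.1$, and the
remainder has its centroid above $x=1$. The spectrum has a slow and a
fast component of comparable weight, with no azimuthal clustering at
all.

For a sharp line the eigenvalue equation gives more. Consider any line,
of position $x$ and weight $A>0$, and put $\eta=(1-A)/A$ and
$\zeta=\sqrt{\eta x(1-x+\eta)}$. Let $\lambda$ be the expectation value
of $\widehat L_z$ in the $J=1$, $J_z=1$ state excited by the dipole at
this energy. The motion of the atoms relative to the molecule then
carries a share $1-\lambda$ of the angular momentum. {\sl For every
line,}
\begin{align}
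 \lambda&\le x+(1-A)\max(0,\tfrac12-x),
 \label{eq:lam1}\\
 |\lambda-Ax|&\le A\zeta ,
 \label{eq:lam2}
\end{align}
{\sl and, if $x<1$,}
\begin{equation}
 \gamma\le1-\frac{(1-x)^2}{1-x+\zeta+\eta\max(1,x+\frac12)} .
 \label{eq:refined}
\end{equation}

To prove these statements, project $\vn$ on the eigenspace and divide
by $A$. The resulting function $\vh=(1+q)\vn+\vw$ satisfies
$\hK\vh=x\vh$, $\langle q\rangle=0$, and $\|\vh\|^2=1+\eta$. Put
$\eta_\parallel=\|q\|^2$ and $\eta_\perp=\|\vw\|^2$, so that
$\eta_\parallel+\eta_\perp=\eta$. Write $\nu=\nu_{\vh}$ and
$\Theta=\Theta_{\vh}$, and let $s$ be the pointwise contraction of
$\Theta$ with $d\vn$. Then
\begin{equation}
 |s|\le|\Theta|,\quad\langle s\rangle=x,\quad
 \|\nu\|^2+\|\Theta\|^2=x(1+\eta).
 \label{eq:energy}
\end{equation}
All three results depend on the single number
\begin{equation}
 Z=(\nu,\vw\cdot d\vn)-(q,s).
\end{equation}
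Since $(q,s)=(q,s-x)$, the Schwarz inequality gives
\begin{equation}
 Z^2\le\bigl(\tfrac12\eta_\perp+\eta_\parallel\bigr)
 \bigl(\|\nu\|^2+\|s\|^2-x^2\bigr)\le\zeta^2 .
 \label{eq:Z1}
\end{equation}
Testing the eigenvalue equation against $q\vn$, with
$dq=\nu+\vw\cdot d\vn$, we find
\begin{equation}
 x\eta_\parallel=\|\nu\|^2+(\nu,\vw\cdot d\vn)+(q,s).
 \label{eq:test}
\end{equation}
Expanding $\|dq\|^2$ and eliminating $\|\nu\|^2$ then gives
\begin{equation}
 Z+x\eta_\parallel+\tfrac12\eta_\perp=\|dq\|^2\ge0 .
 \label{eq:Z2}
\end{equation}

The excited state is proportional to $(h_1+ih_2)\Psi_0$, where $h_k$
are the Cartesian components of $\vh$. By isotropy,
$\lambda=\frac A2\sum_k\langle(\vh\times\widehat R_k\vh)_k\rangle$. If
$\ve_1,\ve_2$ are orthonormal tangent vectors at $\vn$, and $\partial_j$
is the derivative along $\ve_j$, then
\begin{align}
 \sum_k(\vh\times\widehat R_k\vh)_k
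 &=\sum_j(\vn\times\ve_j)\cdot(\vh\times\partial_j\vh)\nonumber\\
 &=\sum_j\bigl[(\vn\cdot\vh)(\ve_j\cdot\partial_j\vh)\nonumber\\
 &\qquad\quad-(\vn\cdot\partial_j\vh)(\ve_j\cdot\vh)\bigr].
\end{align}
The last expression equals $2[(1+q)s-\nu\cdot(\vw\cdot d\vn)]$, and so
\begin{equation}
 \lambda=A(x-Z).
\end{equation}
Equation~(\ref{eq:Z1}) now gives Eq.~(\ref{eq:lam2}).
Equation~(\ref{eq:Z2}), with $A(1+\eta)=1$, gives
$\lambda\le x+A\eta_\perp(\frac12-x)$. This implies
Eq.~(\ref{eq:lam1}), because $0\le A\eta_\perp\le1-A$.

Finally, the right side of Eq.~(\ref{eq:trial}) equals
$\frac12\eta_\perp+\|\Theta\|^2-2(q,s)+\eta_\parallel$. Using
Eqs.~(\ref{eq:energy}) and (\ref{eq:test}), we obtain
\begin{equation}
 \cE(\vn+\vw)=x+Z+\eta_\parallel+(x+\tfrac12)\eta_\perp .
\end{equation}
Since $\cE(\vn,\vw)=x-1$, it follows that $\cE(\vw)$ does not exceed the
denominator in Eq.~(\ref{eq:refined}). Minimizing
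$\cE(\vn+c\vw)=1-2c(1-x)+c^2\cE(\vw)$ over $c$ completes the proof.

The sharing of angular momentum between molecule and solvent has been
studied before in models and in simulations.\cite{Lehmann,Moroni}
Equation~(\ref{eq:lam1}) shows that for $B_{\rm eff}\ge B/2$ the share
of the solvent is at least $1-B_{\rm eff}/B$, {\sl whatever the
intensity of the line}. A line at $x=0.78$, as computed in
Ref.~\onlinecite{Cazzato} for $N=15$--$30$, thus has at least 22\% of
its angular momentum in the solvent. The decoupling from the slowest He
mode reported there cannot extend to the helium as a whole.

We come last to the nanodroplet limit. The spectra $\mu_N$ have unit
mean and $0\le\gamma_N\le1$. Every sequence of sizes therefore has a
subsequence along which $\gamma_N$ converges and $\mu_N$ converges
weakly to a probability measure. Equation~(\ref{eq:twofluid}) passes to
this limit directly. Equations~(\ref{eq:up}) and (\ref{eq:down}) do so
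at continuity points of the limiting distribution, and then at all $x>0$
by one-sided continuity. The limiting mean is at most one, so
Eq.~(\ref{eq:main}) holds as well. The position of a dominant droplet
line is hence bracketed by Eq.~(\ref{eq:Bstar}), even when the line can
decay into phonons.

To gauge the accuracy, suppose that a sharp line is the lowest one and
has $A=0.9$, a value chosen only for illustration. The bound
$x\le\gamma$ and Eq.~(\ref{eq:refined}) give $0.78\le B_*/B\le0.91$ if
$x=0.78$, and $0.63\le B_*/B\le0.80$ if $x=0.63$. At this weight the
brackets are about as wide as the difference between the two values
proposed for CO. They shrink to a point as $A\to1$.

\section{Conclusions}
\label{sec:conclusions}

The rotational spectrum of a solvated linear molecule is constrained by
one ground-state quantity, the constant $B_*$ of Eq.~(\ref{eq:Bstar}).
The constraints hold for any strength of the interaction and any number
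of atoms, because the gap they rely on comes from the geometry of the
rotor.

For CO@He$_N$ they give exact statements on three points which earlier
simulations addressed through trends. The $a$-type line takes over the
intensity when, and only when, it approaches $2B_*$. A surviving line
with $B_{\rm eff}\ge B/2$ leaves at least a fraction $1-B_{\rm eff}/B$
of the angular momentum in the helium. A dominant line or narrow band
lies near $2B_*$ at all sizes, including the droplet limit, with an
error fixed by its missing weight and its width. The constant $B_*$ is
in turn bounded below by an integral of the He density.

No simulation is reported here. We therefore give no new numerical
value for the droplet constant of CO, and we do not decide between
$0.78B$ and $0.63B$. The weight of the dominant line is an input to the
bounds, and we have not established how fast $B_*$ converges with $N$.
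The two-fluid upper bound is optimal, but we do not know whether the
square-root error in Eq.~(\ref{eq:main}) is. The numerical questions can
be pursued with Eq.~(\ref{eq:Ct}), which requires torque correlations
over a range of imaginary time that does not grow with the cluster.

\end{document}
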